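# Doubly-Generalized LDPC Codes: Stability Bound and Critical Error Probability over BMS Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability bound $q_s$ of a doubly-generalized LDPC ensemble limits its iterative decoding threshold over the erasure channel. In this paper the bound is shown to hold for every decoder, every binary-input memoryless symmetric channel, and every code sequence with the local structure of the ensemble. If the Bhattacharyya parameter $B$ exceeds $q_s$, the bit error probability stays bounded away from zero and the block error probability tends to one. Over any non-erasure channel, density evolution is proved to be stable if and only if $B\le q_s$, equality included. For small $\delta=B-q_s>0$, the bit error probability is at least a constant times $\delta^{-3/2}\exp(-\pi\sqrt{V/(8\delta)})$, where $V$ is an explicit channel moment. When iterative decoding attains the bound, this is the exact order under both iterative and optimal decoding. Multi-edge type ensembles are covered, the last statement under a mild spectral condition.

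## I. Introduction

A low-density parity-check (LDPC) code [1] is described by a sparse bipartite graph whose variable nodes (VNs) are repetition codes and whose check nodes (CNs) are single parity-check (SPC) codes. Allowing arbitrary linear block codes at the CNs gives generalized LDPC (GLDPC) codes [2]. Allowing them on both sides gives doubly-generalized LDPC (D-GLDPC) codes [3].

Paolini, Fossorier and Chiani [4] proved that the belief propagation (BP) threshold of a D-GLDPC ensemble over the binary erasure channel (BEC) satisfies
$$q^*\le q_s=P^{-1}(1/C).\tag{1}$$
The polynomial $P$ and the constant $C$ count the weight-2 codewords of the VNs and of the CNs. The bound was extended to multi-edge type (MET) ensembles in [5], still for BP over the BEC.

More is known for ordinary LDPC codes. Over a binary-input memoryless symmetric (BMS) channel with Bhattacharyya parameter $B$, density evolution is stable for $B<q_s$ and unstable for $B>q_s$ [6], [7]. Liu and Urbanke [8] showed that $q_s$ also bounds the maximum a posteriori (MAP) thresholds of the standard random LDPC ensemble. For cycle codes of regular graphs such a bound goes back to [9]; see [10] for recent strong converses. Density evolution for GLDPC codes over BMS channels is studied in [11].

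In this paper (1) is strengthened in three ways.

1. No decoder is reliable when $B>q_s$ (Theorem 1). This holds for MET D-GLDPC codes over any BMS channel, and for each individual code sequence with the right local structure, such as any sequence of protograph lifts of growing girth.
2. The case $B=q_s$ is stable over every BMS channel other than the BEC (Theorem 2). Over the BEC it may be unstable.
3. Just above the bound, every decoder has bit error probability at least a constant times
$$\Gamma=\delta^{-3/2}\exp\Big(-\pi\sqrt{\frac{V}{8\delta}}\Big),\qquad \delta=B-q_s,\tag{2}$$
where $V=\mathbb E[L^2e^{-L/2}]>0$ and $L$ is the channel log-likelihood ratio (LLR). If BP attains the bound, $\Gamma$ is the exact order (Theorem 3).

To our knowledge, the last two results are new even for ordinary LDPC codes, and the third even for cycle codes.

The closest analogue of (2) concerns planted matchings. Semerjian, Sicuro and Zdeborová [12] predicted a law of this kind through a mapping to branching random walks. Ding, Wu, Xu and Yang [13] proved an error of order $\exp(-\Theta(\delta^{-1/2}))$ for exponential weights. The cosine functions used below come from the theory of fronts with a cutoff [14] and of killed branching random walks [15]. The passage from density evolution to MAP decoding is a variant of the area theorem method [16].

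Section II fixes the notation. Section III bounds density evolution from below, and Section IV transfers the bound to MAP decoding. Section V treats the critical case and the matching upper bound. Section VI concludes, and the appendix gives examples.

## II. Definitions and Basic Notation

We use the setting of [5]. There are $n_e$ edge types and finitely many node types, each with positive frequency. A node type specifies a binary linear code and the edge type of each socket. A VN type also specifies a generator matrix $\mathbf G$, and the information bits of the VNs are the $N$ transmitted bits. Every component code has minimum distance at least 2 and no identically zero coordinate. No bit is punctured.

Two sockets $i,j$ of a node are *paired* if $\{i,j\}$ is the support of a local codeword. At a VN, $u(i,j)\ge1$ is the weight of the corresponding information word. For a uniformly chosen VN socket $j$ of type $t$, let
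$$P_{tt'}(x)=\mathbb E\sum_i x^{u(i,j)},$$
where the sum is over the sockets $i$ of type $t'$ paired with $j$. Define $C_{tt'}$ in the same way at the CNs, with $u(i,j)=0$. If $\mathbf D$ is the diagonal matrix of edge type frequencies, then $\mathbf{DP}(x)$ and $\mathbf{DC}$ are symmetric. Put
$$\mathbf M(x)=\mathbf C\mathbf P(x)=\sum_{u\ge1}\mathbf M_ux^u .$$
The *stability bound* $q_s$ is the positive root of $\sigma(\mathbf M(x))=1$, where $\sigma$ is the spectral radius, and $q_s=\infty$ if there is no root. Since $\mathbf M(\kappa x)\le\kappa\mathbf M(x)$ for $0\le\kappa\le1$, the root is unique and $\sigma(\mathbf M(x))<1$ for $0\le x<q_s$. For $n_e=1$ we recover (1).

**Definition 1.** A code sequence built from these node types is *tree-like* if, for each fixed depth, the neighborhood of a uniformly chosen transmitted bit converges in distribution to the computation tree of the ensemble.

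Random codes from the ensemble are tree-like with probability one [7]. Lifts of a fixed protograph are tree-like whenever their girth tends to infinity.

An L-density $a$ is the law, on $(-\infty,\infty]$, of the LLR of a BMS channel with input 0. Its *tilted measure* is $\tilde a(dx)=e^{-x/2}a(dx)$ on $\mathbb R$. This measure is even and satisfies
$$\int\cosh(x/2)\,\tilde a(dx)\le1.\tag{3}$$
Conversely, an even measure $\mu$ satisfying (3) is the tilted measure of a unique L-density, denoted by $[\mu]$. We identify a function $\psi$ with the measure $\psi(x)dx$. Adding independent LLRs convolves their tilted measures. The Bhattacharyya parameter of $a$ is $B(a)=\tilde a(\mathbb R)$, and its error probability is $\frac12\int e^{-|x|/2}\tilde a(dx)$.

We write $a\succeq a'$ if $a$ is degraded with respect to $a'$. Two facts will be used.

- If $\mu\ge\mu'$, then $[\mu]\succeq[\mu']$. It suffices to pass the perfect outputs of $[\mu']$ through a further BMS channel.
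- If $a(\mathbb R)\le\epsilon$, then $\mathrm{BEC}(\epsilon)\succeq a$. It suffices to erase all finite LLRs and some perfect ones.

For the transmission channel $W$, let $\tau$ be the tilted measure, and let
$$B=\tau(\mathbb R),\qquad V=\int x^2\,\tau(dx),\qquad \beta(\theta)=\int\cos(\theta x)\,\tau(dx).$$
We have $V=0$ exactly when $W$ is a BEC. By (3) the moments of $\tau$ are bounded by absolute constants, so that uniformly in $W$
$$\beta(\theta)=B-V\theta^2/2+O(\theta^4).\tag{4}$$

Each node performs local MAP decoding. If its inputs are $m_i$ and $R_i=e^{-m_i}$, its output at socket $j$ is $-\ln R$, where
$$R=\frac{\sum_{\mathbf c:\,c_j=1}\prod_{i\ne j}R_i^{c_i}}{\sum_{\mathbf c:\,c_j=0}\prod_{i\ne j}R_i^{c_i}}.\tag{5}$$
At a VN, $\mathbf c$ ranges over the code generated by $[\mathbf G\,|\,\mathbf I]$, and the appended coordinates carry channel LLRs. This rule computes exact posteriors on a tree, so it preserves L-densities and the order $\succeq$.

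Let $a_{\ell,t}$ be the density of the type-$t$ CN-to-VN messages after $\ell$ iterations of density evolution, and let $b_\ell=\max_tB(a_{\ell,t})$. BP starts from zero messages and *succeeds* if $b_\ell\to0$. Its limiting bit error probability is $P_b^{\rm BP}$. Density evolution is *stable* if $b_\ell\to0$ for every initialization with $b_0$ sufficiently small. For a code $\mathcal C$, we denote by $P_b(\mathcal C,W)$ the bit error probability of bitwise MAP decoding, averaged over the $N$ bits.

Vector and matrix inequalities are entrywise, and $\|\cdot\|$ is the maximum norm or its operator norm. The positive constants $A$ and $c$ may change from line to line. They depend only on the ensemble and, when $V\ge v$ is assumed, on $v$.

## III. Lower Bounding Density Evolution by Revealing Bits

In this section and the next, $B>q_s$.

**Lemma 1.** There is a vector $\mathbf h\ge0$ such that $\mathbf M(q_s)\mathbf h\ge\mathbf h$, and such that some VN has two paired sockets whose types $t,t'$ satisfy $h_th_{t'}>0$.

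*Proof.* Write $\mathbf M=\mathbf M(q_s)$ and $\mathbf P=\mathbf P(q_s)$. Some irreducible diagonal block of $\mathbf M$ has spectral radius 1. Extend its right and left Perron vectors by zeros to vectors $\mathbf h'$ and $\mathbf w$. Then $\mathbf M\mathbf h'\ge\mathbf h'$, $\mathbf M^{\mathsf T}\mathbf w\ge\mathbf w$ and $\mathbf w^{\mathsf T}\mathbf h'>0$.

Put $\mathbf h''=\mathbf C\mathbf D^{-1}\mathbf w$. The symmetry of $\mathbf{DP}$ and $\mathbf{DC}$ gives $\mathbf{DP}\mathbf h''=\mathbf M^{\mathsf T}\mathbf w\ge\mathbf w$, and hence $\mathbf M\mathbf h''\ge\mathbf h''$. The vector $\mathbf h=\mathbf h'+\mathbf h''$ satisfies $\mathbf{Mh}\ge\mathbf h$ and $\mathbf h^{\mathsf T}\mathbf{DPh}\ge\mathbf w^{\mathsf T}\mathbf h'>0$. The last inequality gives the paired sockets. ∎

Fix such a vector $\mathbf h$.

**Definition 2.** A *profile* for $W$ is a pair $(\psi,\gamma)$ of even functions with the following properties. The function $\psi$ is nonnegative, bounded and compactly supported, with positive integral. There is $\gamma_0>0$ such that, whenever $\psi(z)>0$, we have $\gamma_0\le\gamma(z)\le1$ and
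$$(\tau*\psi)(z)\ge q_se^{3\gamma(z)}\psi(z),\qquad \int_{-|z|}^{|z|}e^{|x|/2}\psi(x)\,dx\le\gamma(z).\tag{6}$$

By induction on $u$, the first inequality gives
$$\tau^{*u}*\psi\ge q_s^ue^{3\gamma}\psi\qquad(u\ge1).\tag{7}$$

**Lemma 2.** There is $s_*>0$, depending only on the ensemble, with the following property. Let $(\psi,\gamma)$ be a profile, let $\epsilon>0$, and suppose $a_{0,t}\succeq\mathrm{BEC}(\epsilon)$ for all $t$. Then $a_{\ell,t}\succeq[s_*h_t\psi]$ for all $t$ and all large $\ell$.

*Proof.* Let $d$ be the largest node degree and $s_1=1/(2e^3d)$. Consider a node with independent socket inputs $m_i$ of densities $[\mu_i]$, where $\mu_i\le s_1e^{3\gamma}\psi$.

To bound the output at socket $j$, let a genie select the socket $i\ne j$ with the smallest finite $|m_i|$. This socket is almost surely unique if it exists. The genie reveals the bits on all sockets other than $i$ and $j$, which can only upgrade the output. The magnitudes $|m_i|$ are independent of the transmitted bits.

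If there is no finite input, or if $i$ and $j$ are not paired, bit $j$ is determined. Otherwise exactly two local codewords remain, and the output is $m_i$ plus $u(i,j)$ channel LLRs.

Given $m_i=z$ with $\psi(z)>0$, the second inequality in (6) shows that socket $i$ is selected with probability at least
$$1-ds_1e^3\gamma(z)=1-\gamma(z)/2\ge e^{-\gamma(z)}.$$
The output is therefore degraded with respect to
$$\Big[\sum_{i\text{ paired with }j}\tau^{*u(i,j)}*(e^{-\gamma}\mu_i)\Big].\tag{8}$$

Choose $s_*$ so that $e\,s_*\max(\|\mathbf h\|,\|\mathbf P(q_s)\mathbf h\|)\le s_1$. Suppose that $a_{\ell,t}\succeq[sh_te^{2\gamma}\psi]$ for all $t$, with $s\le s_*$. By (8), (7) and $e^\gamma\psi\ge e^{\gamma_0}\psi$, the type-$t$ VN outputs are degraded with respect to
$$\big[se^{\gamma_0}(\mathbf P(q_s)\mathbf h)_t\,e^{3\gamma}\psi\big].$$
Applying (8) at the CNs and using $\mathbf M(q_s)\mathbf h\ge\mathbf h$, we obtain
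$$a_{\ell+1,t}\succeq[se^{\gamma_0}h_te^{2\gamma}\psi].$$
The supposition holds at $\ell=0$ for some small $s>0$. Each iteration replaces $s$ by $\min(s_*,se^{\gamma_0})$, so $s_*$ is reached in finitely many steps. ∎

The quality of a profile is measured by
$$J(\psi)=\int e^{-|x|/2}(\psi*\psi)(x)\,dx>0.$$

**Lemma 3.** Every channel with $B>q_s$ has a profile. For each $v>0$ there is $\delta_0>0$ such that, if $V\ge v$ and $\delta\le\delta_0$, some profile satisfies $J(\psi)\ge c\,\Gamma$.

*Proof.* For $\theta>0$ write $K=\pi/(2\theta)$.

*Existence.* Let $\psi_0(x)=\cos(\theta x)\mathbf 1_{\{|x|\le K\}}$. We have $\psi_0(x)\ge\cos\theta x$ for $|x|\le3K$. Since $\tau$ is even,
$$\tau*\psi_0\ge\psi_0\int_{|y|\le2K}\cos(\theta y)\,\tau(dy).$$
The integral tends to $B>q_s$ as $\theta\to0$. Hence (6) holds with a small $\theta$, a small constant $\gamma$, and a small multiple of $\psi_0$.

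*The case of small $\delta$.* Let $\theta$ be the smallest positive root of $\beta(\theta)=q_s$. By (4) it exists and $\theta^2=2\delta/V+O(\delta^2)$. Thus $\Gamma$ and $\theta^{-3}e^{-K}$ agree up to constant factors.

Fix $y_0\ge2$ with $2e^{-(y_0-1)/4}\le v/128$, and put $\varepsilon=\frac12e^{-y_0/4}$. Take $\delta_0$ so small that $K\ge y_0$. Define
$$g(x)=e^{-K/4}\cosh(x/4),\qquad \Phi(x)=\cos\theta x+\varepsilon\theta g(x),\qquad \psi_0=\max(\Phi,0)\,\mathbf 1_{\{|x|\le K+1\}}.$$
Since $\int\cosh(y/4)\,\tau(dy)\ge B+V/32$, we have
$$\tau*\Phi\ge q_s\Phi+\frac v{32}\,\varepsilon\theta g.\tag{9}$$

For $K+1\le|x|\le K+y_0$ we have $\cos\theta x\le-\theta/2$ and $\varepsilon\theta g\le\theta/2$, so $\Phi\le0$. Also $\cos\theta x\le0$ for $K\le|x|\le3K$. It follows that
$$\Phi-\psi_0\le\varepsilon\theta g\,\mathbf 1_{\{|x|>K+y_0\}}+\mathbf 1_{\{|x|>3K\}}.$$
Using $g(x-y)\le g(x)e^{|y|/4}$ and (3), we get for $|x|\le K+1$
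$$\tau*(\Phi-\psi_0)(x)\le2e^{-(y_0-1)/4}\varepsilon\theta g(x)+2e^{1/2-K}\le\frac v{64}\,\varepsilon\theta g(x).$$
The last step holds for small $\delta_0$ because $g\ge e^{-K/4}$. Together with (9), this gives $\tau*\psi_0\ge q_s\psi_0+c\,\theta g$ wherever $\psi_0>0$.

Put $\omega(x)=K+2-|x|$. On $|x|\le K+1$ we have $\omega\ge1$, $\psi_0\le\theta\omega$ and $g\ge\frac12e^{-\omega/4}$. Therefore
$$\tau*\psi_0\ge q_s(1+ce^{-\omega/3})\psi_0 .$$
The first inequality in (6) thus holds with $\gamma$ equal to a small constant times $e^{-\omega/3}$. Moreover, for $|z|\le K+1$,
$$\int_{-|z|}^{|z|}e^{|x|/2}\psi_0(x)\,dx\le2\theta e^{(K+2)/2}\int_{\omega(z)}^\infty ye^{-y/2}dy\le A\theta e^{K/2}\gamma(z).$$
Hence $\psi=c\,\theta^{-1}e^{-K/2}\psi_0$ satisfies both inequalities in (6).

Finally, $\psi_0\ge1/\sqrt2$ on $|x|\le K/2$, so $\psi_0*\psi_0\ge(K-1)/2$ on $[-1,1]$. We conclude that $J(\psi)\ge c\,\theta^{-3}e^{-K}$. ∎

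## IV. Stability Bound for MAP Decoding

Lemma 2 needs a small initial perturbation. We supply it by deleting a few CNs, which changes the conditional entropy only slightly.

**Lemma 4.** Let $(\psi,\gamma)$ be a profile for $W$, and let $(\mathcal C_N)$ be tree-like. Then $\liminf_NP_b(\mathcal C_N,W)\ge cJ(\psi)$, and the block error probability of every decoder tends to 1.

*Proof. Side information.* Let $X$ be uniform on a linear code $\mathcal C$ of length $N$, with channel output $Y$. Let $Z_i$ be an independent observation of $X_i$ through a binary symmetric channel (BSC) with crossover probability $1/4$. Disclose each $Z_i$ independently with probability $r$. Call the total observation $Y^r$, and put $H_{\mathcal C}(r)=H(X|Y^r)$, in nats. The entropy is affine in each bit's disclosure probability, so
$$-H_{\mathcal C}'(r)=\sum_iI(X_i;Z_i\mid Y_i,Y^r_{\sim i}),$$
where $Y^r_{\sim i}$ omits position $i$.

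If $X_i$ has posterior probability $p$, its mutual information with $Z_i$ is $H_{\rm b}(\frac14+\frac p2)-H_{\rm b}(\frac14)$, where $H_{\rm b}$ is the binary entropy. This lies between $c_1\min(p,1-p)$ and $c_2\min(p,1-p)$ for absolute constants $c_1,c_2>0$.

Let $r_0=1-e^{-\gamma_0}$, and let $W'$ be the channel from $X_i$ to $Y_i^{r_0}$. For $r\le r_0$, the observation $(Y_i,Y^r_{\sim i})$ contains $Y$ and is a degraded version of $Y^{r_0}$. Hence
$$c_1P_b(\mathcal C,W')\le\frac{H_{\mathcal C}(0)-H_{\mathcal C}(r_0)}{r_0N}\le c_2P_b(\mathcal C,W).\tag{10}$$
The tilted measure $\tau'$ of $W'$ satisfies $\tau'\ge e^{-\gamma_0}\tau$. Thus $(\psi',\gamma')=(\frac23\psi,\frac23\gamma)$ is a profile for $W'$.

*Deleting check nodes.* Delete each CN of $\mathcal C=\mathcal C_N$ independently with probability $\epsilon$. We obtain a code $\mathcal C^\epsilon\supseteq\mathcal C$ with $\mathbb E\ln|\mathcal C^\epsilon/\mathcal C|\le A\epsilon N$. Conditioning on the coset of $\mathcal C$ and using channel symmetry,
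$$0\le H_{\mathcal C^\epsilon}(r)-H_{\mathcal C}(r)\le\ln|\mathcal C^\epsilon/\mathcal C|.$$
Applying (10) to $\mathcal C^\epsilon$, we find
$$\frac{H_{\mathcal C}(0)-H_{\mathcal C}(r_0)}{r_0N}\ge c_1\,\mathbb E P_b(\mathcal C^\epsilon,W')-\frac{A\epsilon}{r_0}.\tag{11}$$

*A local bound.* Take the paired sockets of Lemma 1, of types $t,t'$, and let $u$ be the weight of their information word. Mark the transmitted bits in the support of that word, at every VN of that type. The marked bits form a positive fraction of all bits.

To decode a marked bit of $\mathcal C^\epsilon$ over $W'$, reveal all edge bits leaving a neighborhood of large fixed depth. When the neighborhood is a tree, MAP decoding becomes BP with perfect boundary messages, in which deleted CNs send zero.

As $N\to\infty$, the first CN outputs have densities degraded with respect to $\mathrm{BEC}(\epsilon)$. Later deletions only degrade the messages further. By Lemma 2, for a sufficiently large depth the messages entering the two paired sockets are degraded with respect to $[s_*h_t\psi']$ and $[s_*h_{t'}\psi']$.

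Replace these two independent messages by the better ones, and reveal the other sockets of the root VN. By (7), the LLR of the marked bit then has tilted measure
$$s_*^2h_th_{t'}\,\tau'^{*u}*\psi'*\psi'\ge c\,\psi*\psi.$$
Therefore $\liminf_N\mathbb EP_b(\mathcal C^\epsilon,W')\ge cJ(\psi)$, with $c$ independent of $\epsilon$. Let $N\to\infty$ and then $\epsilon\to0$ in (11). The right inequality in (10) now gives the first claim. We also obtain $H(X|Y)\ge\kappa N$ for some $\kappa>0$ and all large $N$.

*Block errors.* By symmetry, $-\ln\Pr(X|Y)$ has the law of $\ln\mathcal Z$, where
$$\mathcal Z=\sum_{\mathbf x\in\mathcal C}e^{-\sum_ix_iL_i}$$
and the $L_i$ are independent channel LLRs. Write $\mathcal Z=\mathcal Z_i(1+R_i)$, where $\mathcal Z_i$ is the sum over the words with $x_i=0$. Then $\mathcal Z_i$ does not depend on $L_i$. The variable $R_i$ is zero or a likelihood ratio, so $\mathbb ER_i\le1$. The Efron–Stein inequality [17] gives
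$$\operatorname{Var}(\ln\mathcal Z)\le\sum_i\mathbb E(\ln\mathcal Z-\ln\mathcal Z_i)^2=\sum_i\mathbb E\ln^2(1+R_i)\le\sum_i\mathbb ER_i\le N.$$
Any decoder is correct with probability at most $\Pr(\ln\mathcal Z\le\kappa N/2)+e^{-\kappa N/2}$. Since $\mathbb E\ln\mathcal Z\ge\kappa N$, this tends to zero by Chebyshev's inequality. ∎

Lemmas 3 and 4 together prove the first main result.

**Theorem 1 (Stability bound for arbitrary decoders).** Let $(\mathcal C_N)$ be a tree-like sequence of MET D-GLDPC codes, and let $W$ be a BMS channel with $B>q_s$. Then $\liminf_NP_b(\mathcal C_N,W)>0$, and the block error probability of every decoder tends to 1. Moreover, for each $v>0$ there are $c,\delta_0>0$, depending only on $v$ and the ensemble, such that
$$\liminf_{N\to\infty}P_b(\mathcal C_N,W)\ge c\,\delta^{-3/2}\exp\Big(-\pi\sqrt{\frac V{8\delta}}\Big)$$
whenever $V\ge v$ and $0<\delta\le\delta_0$.

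**Property 1.** Over the BEC with one edge type, Theorem 1 gives $q^*\le q^{\rm MAP}\le P^{-1}(1/C)$, which contains (1). If the derivative matching condition of [4] holds, the BP and MAP thresholds coincide.

**Property 2.** Over the binary-input Gaussian channel, $B=e^{-E_s/N_0}$. Reliable decoding therefore requires $E_s/N_0\ge\ln(1/q_s)$. For the rate-1/2 D-GLDPC ensemble in Table I of [4], where $q_s=0.478585$, every decoder fails below $E_b/N_0=1.68$ dB.

## V. Stability and Error Probability at the Bound

A *test function* is a bounded positive function $\phi$ on $\mathbb R$ such that $\ln\phi$ is $\frac12$-Lipschitz. Write $\langle\phi,a\rangle=\int\phi\,d\tilde a$. If $B>0$, then $\tau*\phi$ is again a test function, and $\|\tau*\phi\|\le B\|\phi\|$.

**Lemma 5.** For every test function $\phi$,
$$\langle\phi,a_{\ell+1,t}\rangle\le\sum_{u,t'}(\mathbf M_u)_{tt'}\langle\tau^{*u}*\phi,a_{\ell,t'}\rangle+A\|\phi\|\,b_\ell^2.\tag{12}$$

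*Proof.* Put $f(R)=\sqrt R\,\phi(-\ln R)$ and $f(0)=0$. Then $\langle\phi,a\rangle=\mathbb Ef(e^{-m})$ when $m$ has density $a$. The function $f$ is nondecreasing and $f(R)/R$ is nonincreasing, so $f$ is subadditive. The denominator in (5) is at least 1. Hence
$$\mathbb Ef(R)\le\sum_{\mathbf c:\,c_j=1}\mathbb Ef\Big(\prod_{i\ne j}R_i^{c_i}\Big).$$
A codeword occupying exactly the sockets $i,j$ contributes $\langle\tau^{*u(i,j)}*\phi,a\rangle$, where $a$ is the density at socket $i$. A codeword occupying more sockets contributes at most $\|\phi\|b^2$, where $b$ is the largest Bhattacharyya parameter of a socket input.

With $\phi=1$, this shows that the VN outputs have Bhattacharyya parameter at most $Ab_\ell$. Applying the inequality at the CNs and then at the VNs gives (12). ∎

We call the ensemble *power-bounded* if $\sup_k\|\mathbf M(q_s)^k\|<\infty$. This always holds for $n_e=1$, and more generally when $\mathbf M(q_s)$ is irreducible.

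**Lemma 6.** Let $q_s\le1$ and $v>0$. There are $\eta,\delta_0>0$ such that the following holds whenever $V\ge v$, $0\le\delta\le\delta_0$ and $b_0\le\eta$.

- If $\delta=0$, then $b_\ell\to0$.
- If $\delta>0$, the upper limit of the bit error probability of density evolution is at most $A\delta^{-3n_e}\Gamma$. It is at most $A\Gamma$ if the ensemble is power-bounded.

*Proof.* Put $\nu=1$ in the power-bounded case and $\nu=n_e$ otherwise. By the Jordan form, $\|\mathbf M(q_s)^k\|\le A(k+1)^{\nu-1}$. Write $\bar b=\limsup_\ell b_\ell$.

*Step 1: a contracting functional.* Let $\theta_0=\sqrt{2\delta/V}$ and $\theta_+=\theta_0+\theta_0^2$. Let $\theta_1$ be a small constant, and take $\delta_0$ so that $\theta_+\le\theta_1$. Consider any positive $\theta\in[\theta_+,\theta_1]$. Then $\theta^2-\theta_0^2\ge\theta^3/2$, so (4) gives
$$0\le\beta(\theta)\le q_s-v\theta^3/8.$$
Write $\beta=\beta(\theta)$. Since $\mathbf M(\beta)\le(\beta/q_s)\mathbf M(q_s)$, the vector $\mathbf p=\sum_{k\ge0}\mathbf M(\beta)^k\mathbf 1$ satisfies
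$$\mathbf M(\beta)\mathbf p=\mathbf p-\mathbf 1,\qquad\mathbf 1\le\mathbf p\le T\mathbf 1,\qquad T=A\theta^{-3\nu}.\tag{13}$$

Let $K=\pi/(2\theta)$ and $K'=\theta^{-1}\arctan(1/(2\theta))$. Then $K-2\le K'\le K$ and $\theta\le\cos\theta K'\le2\theta$. Define
$$\phi_\theta(x)=\begin{cases}\cos\theta x,&|x|\le K',\\ \cos(\theta K')\,e^{-(|x|-K')/2},&|x|>K'.\end{cases}$$
This is a test function, because $\theta|\tan\theta x|\le\frac12$ on $|x|\le K'$. For $|x|>K'$,
$$|\phi_\theta(x)-\cos\theta x|\le\theta(4+|x|-K')\le A\theta e^{-K/2}\cosh(x/2).$$
By (3), every L-density $a$ therefore satisfies
$$\Big|\langle\phi_\theta,a\rangle-\int\cos(\theta x)\,\tilde a(dx)\Big|\le A\theta e^{-K/2}.$$
Apply this to $a$ and to $[\tau^{*u}*\tilde a]$. The cosine transform is multiplicative on even measures, so
$$\langle\tau^{*u}*\phi_\theta,a\rangle\le\beta^u\langle\phi_\theta,a\rangle+A\theta e^{-K/2}.$$
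Let $\mathbf F_\ell$ have entries $\langle\phi_\theta,a_{\ell,t}\rangle$. From (12) and (3),
$$\mathbf F_{\ell+1}\le\mathbf M(\beta)\mathbf F_\ell+A(\theta e^{-K/2}+b_\ell^2)\mathbf 1,\qquad \|\mathbf F_\ell\|\le b_\ell\le\frac{\|\mathbf F_\ell\|}\theta+Ae^{-K/2}.\tag{14}$$

*Step 2: shrinking $\theta$.* Let $m=6\nu+3$, and suppose that $\mathbf F_\ell\le s\mathbf p$ with $s\le\theta^m$. By (13) and (14), $b_\ell^2\le A\theta s+Ae^{-K}$. Thus, for some constant $A_1$,
$$\mathbf F_{\ell+1}\le s\mathbf p-(s-A_1\theta s-A_1\theta e^{-K/2})\mathbf 1.$$
Put $s_{\min}=4A_1\theta e^{-K/2}$. Take $\theta_1$ so small that $A_1\theta\le\frac14$ and $s_{\min}\le\theta^m$. If $s\ge s_{\min}$, it follows that $\mathbf F_{\ell+1}\le s(1-\frac1{2T})\mathbf p$.

Consequently, once $b_\ell\le\theta^m$, we eventually have $\mathbf F_\ell\le s_{\min}\mathbf p$ at all times. Hence
$$\limsup_\ell\|\mathbf F_\ell\|\le A\theta^{1-3\nu}e^{-K/2},\qquad \bar b\le A\theta^{-3\nu}e^{-K/2}<(\theta/2)^m,\tag{15}$$
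where the last inequality again holds for small $\theta_1$.

Set $\eta=\theta_1^m$. Then (15) holds for $\theta=\theta_1$, and its validity for $\theta$ implies its validity for $\max(\theta/2,\theta_+)$. If $\delta=0$, then $\theta_+=0$ and we obtain $\bar b=0$.

If $\delta>0$, then (15) holds for $\theta=\theta_+$, and we keep this value from now on. We have $K=\pi/(2\theta_0)+O(1)$, so $\Gamma$ and $\theta^{-3}e^{-K}$ agree up to constant factors.

*Step 3: bit errors.* Let $\phi^y(x)=e^{-|x-y|/2}$ and
$$Q=\limsup_\ell\,\max_t\,\sup_y\,\langle\phi^y,a_{\ell,t}\rangle\le\bar b.$$
The error probability of a transmitted bit is at most $\mathbb E\min(1,R)$, where $R$ is its posterior ratio. As in Lemma 5, this is at most a sum over the local codewords in which that bit equals 1.

Each such codeword occupies at least two sockets. Its term has the form $\int e^{-|x|/2}\,d(\tilde a_{\ell,t}*\mu)$ with $\mu(\mathbb R)\le b_\ell$. The upper limit of the bit error probability is thus at most $A\bar bQ\le A\bar b^2$. With (15), this proves the bound $A\delta^{-3n_e}\Gamma$.

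*Step 4: the power-bounded case.* We use the Kolmogorov–Rogozin inequality [18], in the following form. Suppose every interval of length $\lambda$ has probability at most $1-\rho$ under a law on $\mathbb R$. Then every such interval has probability at most $A_0(\rho U)^{-1/2}$ under its $U$-fold convolution, where $A_0$ is absolute.

Take $\lambda=\sqrt{v/2}$. The bound $V\ge v$, the fourth moment bound and the Cauchy–Schwarz inequality give $\tau(|x|>\lambda)\ge c$. Since $\tau$ is even, the inequality applies to $\tau/B$ with $\rho\ge c$. Summing over consecutive intervals, we get
$$\|\tau^{*U}*\phi^y\|\le AB^UU^{-1/2}.\tag{16}$$

Let $n=\lceil\theta^{-2}\rceil$. Since $\delta\le A\theta^2$, we have $\mathbf M(B)\le(1+A\theta^2)\mathbf M(q_s)$. Hence $\|\mathbf M(B)^k\|\le A$ for $k\le n$. Iterate (12) $n$ times, starting with $\phi^y$. Every resulting linear term contains at least $n$ convolutions with $\tau$. By (16),
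$$Q\le A\|\mathbf M(B)^n\|\,n^{-1/2}\,\bar b+A\sum_{k<n}\|\mathbf M(B)^k\|\,\bar b^2\le A\theta\bar b,\tag{17}$$
where we used $\bar b\le\theta^3$.

In the upper limit, each unit interval therefore has $\tilde a_{\ell,t}$-mass at most $A\theta\bar b$, uniformly in its position. For a small constant $\zeta$ and small $\delta_0$, the set $(1-\zeta)K\le|x|\le K$ then has mass at most $A(\zeta+\theta)\bar b\le\bar b/2$. On $|x|\le(1-\zeta)K$ we have $\phi_\theta\ge\zeta$. By (3), the set $|x|>K$ has mass at most $2e^{-K/2}$. Thus
$$\bar b\le\zeta^{-1}\limsup_\ell\|\mathbf F_\ell\|+\bar b/2+2e^{-K/2}.$$
By (15) with $\nu=1$, this gives $\bar b\le A\theta^{-2}e^{-K/2}$. Step 3 and (17) now bound the bit error probability by
$$A\theta\bar b^2\le A\theta^{-3}e^{-K}\le A\Gamma.\qquad∎$$

**Theorem 2 (Exact stability region).** Over a BMS channel that is not a BEC, density evolution for a MET D-GLDPC ensemble is stable if and only if $B\le q_s$.

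*Proof.* If $B<q_s$, take $\phi=1$ in (12). The vector of Bhattacharyya parameters obeys a linear recursive bound with matrix $\mathbf M(B)$, up to a quadratic term. Since $\sigma(\mathbf M(B))<1$, stability follows. If $B=q_s$, apply Lemma 6 with $v=V$. If $B>q_s$, Lemmas 2 and 3 show that $b_\ell$ does not tend to zero from the initialization $\mathrm{BEC}(\epsilon)$, for any $\epsilon>0$. ∎

**Theorem 3 (Critical error probability).** Let $W_0$ be a non-erasure BMS channel with Bhattacharyya parameter $q_s$ over which BP succeeds. Suppose the ensemble is power-bounded, as is always the case with one edge type. Then there are $c,A>0$ such that, for every tree-like sequence and every $W$ with $B>q_s$ sufficiently close to $W_0$,
$$c\,\Gamma\le\liminf_NP_b(\mathcal C_N,W)\le\limsup_NP_b(\mathcal C_N,W)\le P_b^{\rm BP}\le A\,\Gamma.$$
Closeness refers to weak convergence of L-densities. Without power-boundedness, the same holds with $A\Gamma$ replaced by $A\delta^{-3n_e}\Gamma$.

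*Proof.* Put $v=V(W_0)/2$. The first inequality is Theorem 1. The third holds because BP with any fixed number of iterations is a decoder.

For the last, choose $\ell_0$ such that $b_{\ell_0}\le\eta/2$ over $W_0$. The quantities $B=\mathbb E[1/\cosh(L/2)]$ and $V=\mathbb E[L^2/\cosh(L/2)]$ are weakly continuous in the channel. So is $b_{\ell_0}$, because (5) is continuous in the $R_i\in[0,\infty)$. Near $W_0$ we therefore have $b_{\ell_0}\le\eta$, $V\ge v$ and $\delta\le\delta_0$. Apply Lemma 6 from iteration $\ell_0$ onward. ∎

**Property 3.** The exponent in (2) depends on the ensemble only through $q_s$.

**Property 4.** The BEC must be excluded in Theorem 2. For the LDPC ensemble with $\lambda(x)=(x+x^2)/2$ and $\rho(x)=x^3$ we have $q_s=2/3$. Over $\mathrm{BEC}(2/3)$ its recursion is $x\mapsto x+2x^2+O(x^3)$, which is unstable. The same ensemble is stable over every other BMS channel with $B=2/3$.

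## VI. Conclusion

The stability bound of a D-GLDPC ensemble has been shown to limit every decoder over every BMS channel. The stability region has been determined, boundary included, for all non-erasure channels. When BP attains the bound and the ensemble is power-bounded, the BP and MAP error probabilities just above it have been found up to constant factors. The constant factors themselves are not determined here, and punctured bits and component codes of minimum distance 1 are not treated.

## Appendix: D-GLDPC Codes with Repetition and SPC Nodes

For a broad class of ensembles, the hypothesis of Theorem 3 on BP can be checked over the BEC alone. Whether this is so for arbitrary component codes is left open.

**Corollary 1.** Suppose that all CNs are SPC codes, and that each VN is a repetition code or an SPC code in systematic or cyclic form. Suppose also that $q_s<1$ and that BP succeeds over $\mathrm{BEC}(q_s)$. Then BP succeeds over a BMS channel if and only if $B\le q_s$. In particular, every non-erasure channel with $B=q_s$ can serve as $W_0$ in Theorem 3.

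*Proof.* Each node, including its encoder, decomposes into a cycle-free graph of repetition and parity constraints. Two inputs with Bhattacharyya parameters $B_1,B_2$ produce the parameter $B_1B_2$ at a repetition constraint. At a parity constraint they produce at most $1-(1-B_1)(1-B_2)$, with equality for erasure channels [7], [19].

For $B\le q_s$, induction therefore bounds each $B(a_{\ell,t})$ by the corresponding erasure probability over $\mathrm{BEC}(q_s)$, which tends to zero. For $B>q_s$, BP fails by Lemmas 2 and 3. ∎

**Example 1.** Take length-3 SPC VNs in systematic form and SPC CNs of length $d\ge3$. Then $P(x)=\frac43x+\frac23x^2$ and $C=d-1$. By the union bound at the VNs, one iteration over $\mathrm{BEC}(q_s)$ maps an erasure probability $x\in(0,1]$ to at most
$$P(q_s)\big(1-(1-x)^{d-1}\big)<x.$$
Corollary 1 and Theorem 3 thus apply to this D-GLDPC ensemble.

**Example 2.** Take the cycle codes of any sequence of $d$-regular graphs of growing girth, with $d\ge3$. Here $P(x)=x$ and $q_s=1/(d-1)$, and the inequality of Example 1 holds again.

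Over $\mathrm{BSC}(p)$ we have $B=2\sqrt{p(1-p)}$ and $V=B\ln^2\frac{1-p}p$. The threshold is $p_s=\frac12\big(1-\sqrt{1-q_s^2}\big)$. As $p\downarrow p_s$, the asymptotic BP and MAP bit error probabilities are both
$$\Theta\Big((p-p_s)^{-3/2}\exp\Big(-\frac{\alpha}{\sqrt{p-p_s}}\Big)\Big),\qquad\alpha=\frac{\pi q_s}{4\sqrt{1-2p_s}}\ln\frac{1-p_s}{p_s}.$$
For cubic graphs, $p_s\approx0.0670$ and $\alpha\approx1.11$.
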